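\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NA}{\mathrm{OPT}_{\mathrm{na}}}
\newcommand{\ICM}{\texttt{ICM}$_p$}
\newcommand{\loss}{\mathrm{loss}}

\begin{document}

\title{Pricing strategies for viral marketing when free samples can be refused}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a seller who sets prices while her product spreads by recommendations through a social network of $n$ people. Arthur, Motwani, Sharma and Xu gave a non-adaptive strategy that earns a constant fraction of the optimal adaptive revenue, assuming that nobody refuses a free offer. They asked whether this assumption can be removed.

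We show that it cannot, and we determine the exponent of what is lost. In every threshold model in which demand depends smoothly on price, charging everybody one price of order $1/\sqrt n$ is an $O(\sqrt n)$-approximation. For this class of models, an $n^{1/2-\epsilon}$-approximation is PSPACE-hard, and the adaptivity gap can be $n^{1/2-\epsilon}$. The loss remains polynomial in the original setting of Independent Cascade with identical buyers on an undirected graph. There, any fixed probability of refusal allows an adaptivity gap of $n^{1/3-\epsilon}$ and makes an $n^{1/6-\epsilon}$-approximation PSPACE-hard.
\end{abstract}

\section{Introduction}

A company that sells by word of mouth wants two things from each customer: a payment, and recommendations to the customer's friends. These goals conflict, since a person who is put off by the price recommends nothing. A company that knows the social network would like to use it to decide who should pay and who should get the product for free.

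Arthur, Motwani, Sharma and Xu~\cite{AMSX} turned this into an algorithmic problem and gave an attractive answer. Their seller finds a spanning tree with many leaves, gives the product to its interior nodes, and charges a random set of leaves. All prices are fixed in advance. Even so, the revenue is within a constant factor of what a seller could earn by watching the cascade and reacting optimally.

This strategy depends on the interior of the tree adopting with certainty. In practice free samples are often ignored, and a long chain of free offers will break somewhere. The authors of~\cite{AMSX} therefore listed as an open question the removal of their assumption that some price is accepted with probability $1$. One might expect a small chance of refusal to cost only a constant factor, particularly since influence maximization handles unreliable edges well~\cite{KKT}. In this paper we show that the cost is polynomial in the size of the network.

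\subsection{Our contributions}

We begin with a broad class of \emph{smooth} buyer models. At price zero, buyers follow an arbitrary monotone threshold model, and small prices change their behavior gradually. For this class the best ratio achievable in polynomial time has exponent exactly $1/2$, unless $\mathrm P=\mathrm{PSPACE}$. A single price, chosen without looking at the edges of the network, is an $O(\sqrt n)$-approximation to the optimal adaptive revenue (Theorem~\ref{thm:upper}). An $n^{1/2-\epsilon}$-approximation is PSPACE-hard. The adaptivity gap, the ratio between the best adaptive and non-adaptive revenues, also has worst-case exponent $1/2$ (Theorem~\ref{thm:tight}).

These tight examples use several kinds of buyers. Our main technical contribution is to obtain polynomial lower bounds in the Independent Cascade model of~\cite{AMSX}, where the graph is undirected and unweighted and everybody has the same demand curve. For \emph{every} fixed curve that starts below $1$ with a finite negative slope (Definition~\ref{def:icm}), we prove the following.
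\begin{itemize}
\item There are networks on which an adaptive seller earns $n^{1/3-\epsilon}$, while no non-adaptive seller earns more than $n^\epsilon$ (Theorem~\ref{thm:gap}).
\item Approximating the optimal revenue within $n^{1/6-\epsilon}$ is PSPACE-hard (Theorem~\ref{thm:hard}; here we take the refusal probability to be rational).
\end{itemize}
For example, if a recommendation at price $x$ is accepted with probability $1-x$, then~\cite{AMSX} gives a constant-factor approximation. If it is accepted with probability $0.99(1-x)$, both lower bounds apply. We do not determine the exact exponents for Independent Cascade.

Our Independent Cascade examples sit at the tipping point between dying out and going viral. Such tuning is necessary: on any fixed network, a single price is an $O(\log n)$-approximation for most values of the refusal probability. In the Linear Threshold model, this ratio holds for every fixed refusal probability (Section~\ref{sec:log}).

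\subsection{Related work}

Domingos and Richardson~\cite{DR} and Kempe, Kleinberg and Tardos~\cite{KKT} began the algorithmic study of viral marketing, with the number of adopters as the objective. For that objective adaptivity is worth little. The gap under Independent Cascade is at most $4$ with myopic feedback~\cite{PC} and $O(\log n/\log\log n)$ with full-adoption feedback~\cite{AH}. Our results show that revenue behaves very differently.

The closest work is~\cite{AMSX}, whose model we use. It proves NP-hardness of exact optimization and gives an example with a small constant adaptivity gap. We know of no earlier polynomial lower bound for this problem. Hartline, Mirrokni and Sundararajan~\cite{HMS}, and later Fotakis and Siminelakis~\cite{FS}, obtain constant factors for a seller who may approach buyers in any order. Eden, Ezra and Feldman~\cite{EEF} prove polynomial inapproximability for pricing social goods, where a neighbor's purchase discourages buying. Campbell~\cite{Campbell} studies monopoly pricing through percolation on random graphs.

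We borrow several tools. Lemma~\ref{lem:slope} adapts a classical square-root bound on the slope of a reliability function~\cite{MS,OS}. The cycle count in Lemma~\ref{lem:amp} follows Nachmias~\cite{Nachmias}, who used non-backtracking walks to find the critical window of percolation on Ramanujan graphs. PSPACE-hardness for decisions under uncertainty goes back to Papadimitriou~\cite{Papa}, and Condon, Feigenbaum, Lund and Shor~\cite{CFLS} derived inapproximability for such problems from proof systems. We use the interactive proof for PSPACE~\cite{Shamir,Shen} in that spirit.

\section{The Formal Model}

The network is a connected undirected graph $G$ on $n$ nodes. A nonempty proper subset of the nodes, the seeds, is \emph{active} at time $0$. In step $t\ge1$, each node activated at time $t-1$ recommends the product to its inactive neighbors. The seller quotes a price in $[0,1]$ to each node that receives a recommendation. Those that buy become active at time $t$. As in the main analysis of~\cite{AMSX}, we set cashbacks to zero.

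An \emph{adaptive} strategy may choose prices using all earlier purchases. A \emph{non-adaptive} strategy fixes one price for each node in advance. Revenue always means expected revenue, and we write $\OPT$ and $\NA$ for its suprema over the two classes.

\begin{problem}
Given $G$, the seeds and a buyer model, approximate $\OPT$, and find a strategy whose revenue is close to it.
\end{problem}

Our lower bounds use a single seed, and we state hardness for the value $\OPT$. The revenue of an efficient strategy can be estimated by simulation whenever the purchase probabilities are efficiently computable. An efficient strategy that beats our hardness ratios would therefore imply $\mathrm{BPP}=\mathrm{PSPACE}$.

\subsection{Buyer decisions}

Suppose that $v$ has not yet bought, and that in some step the set of neighbors who have recommended to $v$ grows from $S$ to $S'$. At price $x$, the node buys with probability $q_v(S,S',x)$, using fresh randomness.

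\begin{defn}
For $b\ge1$, the model is \emph{$b$-smooth} if the following hold.
\begin{enumerate}
\item There are non-decreasing set functions $f_v$ with values in $[0,1)$ and $f_v(\emptyset)=0$ such that
\[q_v(S,S',0)=\frac{f_v(S')-f_v(S)}{1-f_v(S)}.\]
\item $q_v(S,S',x)\le q_v(S,S',0)$ for all $x$.
\item On $[0,1/b]$, each function $q(x)=q_v(S,S',x)$ is differentiable and satisfies $|q'|\le b\,q\sqrt{1-q}$.
\end{enumerate}
\end{defn}

The first condition says that a free product spreads as in the general threshold model of~\cite{KKT}. The third bounds the sensitivity of demand to small prices.

\begin{defn}\label{def:icm}
A \emph{demand curve} is a non-increasing function $p:[0,1]\to[0,1]$ with $p(1)=0$ and $p_0:=p(0)\in(0,1)$, which is continuously differentiable near $0$ and has $p'(0)<0$. In the \emph{Independent Cascade Model} \ICM, each recommendation at price $x$ is accepted independently with probability $p(x)$. A node buys, once, as soon as it accepts a recommendation.
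\end{defn}

In~\cite{AMSX}, $p_0=1$. For any demand curve there is $\kappa>0$ with $p_0-p(x)\ge\kappa x$ on $[0,1]$, and there is a price $x_0>0$ with $p(x_0)>0$. Constants in asymptotic notation may depend on $p$ and $\epsilon$.

\begin{lemma}\label{lem:icm}
\ICM{} is $b$-smooth for some $b$ that depends only on $p$.
\end{lemma}
\begin{proof}
Take $f_v(S)=1-(1-p_0)^{|S|}$. With $k\ge1$ new recommendations, $q=1-(1-p)^k\ge p$. Hence $|q'|/(q\sqrt{1-q})\le k(1-p)^{k/2-1}|p'|/p$, which is bounded near $x=0$ uniformly in $k$.
\end{proof}

\subsection{Links}

We now set up the language for our constructions in \ICM. An edge carries at most one recommendation. We may therefore give the edges independent uniform labels $U_e\in[0,1]$, and let a recommendation along $e$ at price $x$ be accepted when $U_e\le p(x)$. Labels of unused edges are independent of the past. An edge is \emph{open} if $U_e\le p_0$, and a path is open if all its edges are. Anything that is not open is \emph{closed}.

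The \emph{parent} of a buyer is the node whose recommendation it accepted, with ties broken in a fixed order. Following parents gives its \emph{ancestry}. This is an open simple path from the seed, and its length is the time of the purchase.

A \emph{link} $L$ is a graph with two terminals and $|L|$ nodes. It is open if an open path joins the terminals, and its \emph{transmission} $\tau$ is the probability of this event. Suppose a strategy is run on $L$ alone with one terminal as the seed. Its \emph{loss} is the probability that $L$ is open but the other terminal never buys. The other terminal thus buys with probability $\tau-\loss$.

A \emph{block} of width $w$ consists of $w$ two-edge paths in parallel. It is closed with probability $(1-p_0^2)^w$. In a reduction from an input of length $m$, a \emph{wire} of even length $\Lambda$ consists of $\Lambda/2$ blocks of width $m$ in series. Crossing it takes exactly $\Lambda$ steps. If $\Lambda$ is polynomial in $m$, the wire is open with probability $1-e^{-\Omega(m)}$.

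\section{Approximating the Optimal Revenue}

Our strategy quotes the same price to everybody. Let $\sigma(x)$ be the expected number of purchases when that price is $x$. We first bound the optimum by $\sigma(0)$, and then show that $\sigma$ cannot fall too quickly.

\begin{lemma}\label{lem:opt}
In a smooth model, $\OPT\le\sigma(0)$.
\end{lemma}
\begin{proof}
Let $H_v=-\log(1-f_v)$, and give each $v$ an independent rate-one Poisson process. When its recommenders grow from $S$ to $S'$, call $v$ \emph{tempted} if the process has a point in $(H_v(S),H_v(S')]$. A tempted node buys with probability $q_v(S,S',x)/q_v(S,S',0)$, and other nodes do not buy. This realizes the model.

Under any strategy, $v$ can buy only once $H_v(S')$ has reached its first point. At price zero it buys as soon as this happens. By induction on time, the active set under any strategy is contained in the active set at price zero. Each purchase earns at most $1$.
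\end{proof}

\begin{lemma}\label{lem:slope}
In a $b$-smooth model, $|\sigma'(x)|\le b\sqrt n\,\sigma(x)$ on $[0,1/b]$.
\end{lemma}
\begin{proof}
The cascade is a finite decision tree of coin tosses. Let toss $i$ have success probability $q_i$ and outcome $I_i$. By smoothness, $q_i$ is either always zero or always in $(0,1)$ on $[0,1/b]$, and we omit tosses of the first kind. Set
\[
Z=\sum_i I_i,\qquad Y=\sum_i\frac{(I_i-q_i)\,q_i'}{q_i(1-q_i)}.
\]
Then $Y$ is the logarithmic derivative of the probability of the realized history, so $\sigma'=\E[ZY]$. The terms of $Y$ are martingale differences, so
\[
\E Y^2=\E\sum_i\frac{(q_i')^2}{q_i(1-q_i)}\le b^2\,\E\sum_i q_i=b^2\sigma.
\]
Also $\E Z^2\le n\sigma$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
In a $b$-smooth model, the single price $1/(b\sqrt n)$ earns at least $\OPT/(eb\sqrt n)$ on every network. In particular, the adaptivity gap is at most $eb\sqrt n$.
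\end{theorem}
\begin{proof}
Lemma~\ref{lem:slope} gives $\sigma(1/(b\sqrt n))\ge\sigma(0)/e$. Now apply Lemma~\ref{lem:opt}.
\end{proof}

\subsection{Two cases with a logarithmic ratio}\label{sec:log}

First, fix a network and consider the curves $p=s\cdot h$, where $h(0)=1$ and $h(x)\ge e^{-bx}$ near $0$. Let $F(s)$ be the value of $\sigma(0)$ for a given $s$. It is non-decreasing and lies in $[s,n]$, and a small price $x$ earns at least $xF(se^{-bx})$. For small $\delta$ and $x=\delta/\log(n/\delta)$, telescoping gives
\[
\int_\delta^1\log\frac{F(s)}{F(se^{-bx})}\,\frac{ds}{s}\le bx\,\bigl(\log(n/\delta)+bx\bigr)=O(\delta).
\]
So this price earns at least $x\,\OPT/e$ for all $s$ outside a set of measure $O(\delta)$.

Second, consider the Linear Threshold model. A node with a uniform threshold $\theta$ buys at price $x$ if $\theta\le\alpha B(x)$, where $\alpha$ is the fraction of its neighbors that have recommended. Let $B$ be fixed, non-increasing and Lipschitz, with $0<B(0)<1$. Monotonicity again gives $\OPT\le\sigma(0)$. In the live-edge description of~\cite{KKT}, each node picks one random neighbor and keeps it with probability $B(x)$. Hence $\sigma(x)=\sum_{k\ge1}w_kB(x)^k$, where $w_k\ge0$, $\sum_kw_k\le n$ and $w_1\ge1/n$. For some $\ell=O(\log n)$, the terms with $k\le\ell$ make up at least half of $\sigma(0)$. A price of order $1/\ell$ keeps half of each such term, and so earns $\Omega(\OPT/\log n)$.

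\section{Optimality of a Single Price}

Suppose that two buyers are substitutes for spreading the product. If one decides first and buys, the other can be charged at no risk. If they decide together, every charge costs some influence. A seller therefore gains by \emph{delaying} part of the cascade, which she can do by quoting price $1$ along short routes. The next lemma, proved in the appendix, shows that it is hard to tell how much delay is possible.

\begin{lemma}\label{lem:maze}
Fix a demand curve with $p_0$ rational. From a quantified Boolean formula $\psi$ of length $m$, one can construct in polynomial time an even integer $D\ge2m$ and a link, the \emph{maze}, with terminals $a$ and $c$ and transmission $1-e^{-\Omega(m)}$. When $a$ is the seed:
\begin{enumerate}
\item If $c$ buys, it does so either by time $D-m$ (\emph{early}) or at a time in $[D+2,2D]$ (\emph{late}).
\item If $\psi$ is true, some strategy makes $c$ late with probability $1-e^{-\Omega(m)}$.
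\item If $\psi$ is false, no strategy makes $c$ late with probability more than $2^{-m}$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:tight}
There is an absolute constant $b$ such that the following hold for $b$-smooth models and every $\epsilon\in(0,1/2)$.
\begin{enumerate}
\item It is PSPACE-hard to distinguish $\OPT=\Omega(n)$ from $\OPT\le n^{1/2+\epsilon}$.
\item There are arbitrarily large instances with $\OPT=\Omega(n)$ and $\NA\le n^{1/2+\epsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Build the maze for $\psi$ with $p(x)=(1-x)/2$ and seed $a$. Let $K=\mathrm{poly}(m)$ bound the sizes of the maze and of a wire of length $2D$. Put $T=K^r$ for a fixed integer $r>1/\epsilon$, and $M=16T$.

Join $a$ to a new node $\alpha_0$ by a wire of length $D$, and put $\beta_0=c$. Extend these to two \emph{clocks} $\alpha_0,\dots,\alpha_T$ and $\beta_0,\dots,\beta_T$, in which consecutive nodes are joined by wires of length $2D$. All nodes so far follow \ICM{} and ignore recommendations from the nodes added next.

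For $1\le i\le T$, \emph{stage} $i$ consists of $M$ pairs $(u,u')$. Each of its nodes is adjacent to $\alpha_i$, to $\beta_i$ and to all of stage $i-1$. Given a set $S$, let $\mu_i$ be the smaller of $3/4$ and the fraction of pairs in stage $i$ that meet $S$. Put $\mu_0=1/2$ and $\pi_i=1-\sqrt{1-\mu_{i-1}}\le1/2$. For a pair in stage $i$, define
\[
f_u(S)=\pi_i\cdot\mathbf 1[\alpha_i\in S],\qquad f_{u'}(S)=\pi_i\cdot\mathbf 1[\alpha_i,\beta_i\in S],
\]
and $q(S,S',x)=(1-x)\,q(S,S',0)$. These buyers are $3$-smooth, and the others are smooth by Lemma~\ref{lem:icm}. We have $n=\Theta(T^2)$, and only $O(TK)$ nodes lie outside the stages.

Let $t_c$ be the time at which $c$ buys. In stage $i$, a node $u$ can buy only in step $D+2Di+1$, and a node $u'$ only in step $\max(D,t_c)+2Di+1$. This follows by induction on $i$: since $t_c\le2D$ whenever $c$ buys, all recommendations from stage $i-1$ arrive before these steps. From now on, $\mu_i$ and $\pi_i$ refer to the set of nodes that buy. Given its clock signals, a node of stage $i$ buys at price $x$ with probability $(1-x)\pi_i$.

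\emph{Suppose that $\psi$ is true.} The seller plays the maze as in Lemma~\ref{lem:maze} and keeps the other wires free. With probability $1-o(1)$, $c$ is late and both clocks run to the end. Each $u$ then decides before its partner. The seller charges $u'$ the price $1/2$ if $u$ has bought, and charges nothing else in the stages. Each pair contains a buyer with probability $1-(1-\pi_i)^2=\mu_{i-1}$. Until it leaves $(1/4,3/4)$, the fraction of such pairs is therefore a martingale whose steps have variance at most $1/(4M)$. By the maximal inequality, it leaves with probability at most $4T/M=1/4$. While it stays, $\pi_i\ge1/8$ and a stage earns $M\pi_i^2/4$. The revenue is $\Omega(MT)=\Omega(n)$.

\emph{Suppose that $\psi$ is false.} Whether $c$ is late is known by time $2D$, before the first stage. The case that it is late contributes at most $n2^{-m}$. Otherwise the two members of each pair are priced in the same step, say at $x$ and $x'$. We treat a missing clock signal as price $1$. The pair earns at most $\pi_i(x+x')$, and it contains a buyer with probability
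\[
1-(1-\pi_i+\pi_ix)(1-\pi_i+\pi_ix')\le\mu_{i-1}-\pi_i(x+x')/2.
\]
Stage $i$ therefore earns at most $2M\,\E[\mu_{i-1}-\mu_i]$, and all stages together earn at most $M$. Hence $\OPT=O(TK)\le n^{1/2+\epsilon}$ for large $m$.

Finally, the same calculation applies to any non-adaptive strategy, whether or not $c$ is late, after conditioning on the cascade outside the stages. True formulas therefore give the instances for part 2.
\end{proof}

\section{Independent Cascade with Identical Buyers}

The preceding proof used buyers who ignore some neighbors and wait for others. In \ICM{} we can design only the graph. Recommendations can cross a gadget in either direction, and every node we add is a possible source of revenue. We handle this in two steps. We first build a link in which revenue can be earned without loss only by the intended strategy. We then place copies of it in a network where the cascade is barely sustainable, so that the seller can afford only a constant total loss.

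\subsection{Networks at the tipping point}

\begin{fact}[\cite{LPS}]\label{fact:lps}
Let $P<Q$ be primes congruent to $1$ modulo $4$, and let $d=P+1$. One can construct in time polynomial in $Q$ a connected $d$-regular graph $X$ with between $Q^3/3$ and $Q^3$ vertices and girth at least $2\log_PQ$. Its eigenvalues other than $\pm d$ have absolute value at most $2\sqrt P$.
\end{fact}

Orient $X$ so that every out-degree is $d/2$. For a link $L$ with terminals $a$ and $z$, form the network $X[L]$ by replacing each arc with a copy of $L$ running from $a$ to $z$. We call the vertices of $X$ \emph{hubs}, and make one of them the seed.

\begin{lemma}\label{lem:amp}
Let $L$ have transmission $\tau$, and put $\eta=1-P\tau$. Suppose that $(\log Q)^3/Q\le\eta\le1/2$ and that $Q$ exceeds a suitable absolute constant. Then the following hold for $X[L]$.
\begin{enumerate}
\item Suppose every strategy on $L$, from either terminal, earns at most $\lambda\cdot\loss+\rho$, where $\lambda,\rho\ge0$. Then
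\[\OPT\le2\lambda+2d\rho/\eta+d|L|.\]
If this is assumed only for non-adaptive strategies, the same bound holds for $\NA$.
\item Suppose some strategy on $L$ from $a$ earns $R$, never charges $z$, and has loss at most $\eta\tau$. Then
\[\OPT\ge dR/(8\eta)-2d|L|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Run any strategy, and let $A$ be the final number of active hubs. Each active hub other than the seed has a \emph{parent link}, the one through which its ancestry arrives. The parent links are open and form a tree. Call any other link with two active hubs \emph{spoiled}. Let $C$ be the number of spoiled links, and $C^\circ$ the number of open ones among them.

\emph{Few links are spoiled.} The expected number of paths of open links from the seed is at most
\[\chi=1+\sum_{k\ge1}dP^{k-1}\tau^k\le2/\eta.\]
In particular $\E A\le2/\eta$. Non-backtracking walks of length $k$ are counted by a polynomial $F_k$ in the adjacency matrix of $X$. The standard recurrence for these walks gives $|F_k(\pm d)|=dP^{k-1}$ and
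\[
F_k(2\sqrt P\cos\phi)=P^{k/2}\,\frac{\sin((k+1)\phi)-P^{-1}\sin((k-1)\phi)}{\sin\phi}.
\]
So each hub lies on at most $N_k=2dP^{k-1}/|X|+2(k+1)P^{k/2}$ cycles of length $k$, and on none if $k<2\log_PQ$. Put
\[
\Gamma=\sum_{k\ge2\log_PQ}kN_k\tau^k=O\Bigl(\frac1{Q^3\eta^2}+\frac{\log^2Q}{Q}\Bigr).
\]
Our assumptions give $\chi\Gamma\le1/8$. A spoiled link closes a cycle with the tree of parent links, and the tree contains a path from the seed to this cycle that shares no link with it. We sum over the path, the cycle and the position of the spoiled link on it, and obtain
\begin{equation}\label{eq:spoiled}
\E C^\circ\le\chi\Gamma\le1/8,\qquad \tau\,\E C\le\chi\Gamma\le1/8,\qquad \E C\le d.
\end{equation}

\emph{Isolating the links.} A link \emph{starts} from the first of its hubs to become active, with ties broken in a fixed way. Whether, when and where it starts does not depend on its own labels. The number of links that start is
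\[M=dA-(A-1)-C=PA+1-C.\]
To each started link $e$ we attach an \emph{isolated run}: a cascade on $e$ alone, from its starting hub, with the same labels. It will agree with the real cascade on $e$ unless $e$ is spoiled. Let $R_e$ be the payments in this run, and let $Y_e$ indicate that the other hub buys in it. We have $Y_e=1$ for parent links and $Y_e=0$ for other unspoiled links, and $Y_e=1$ requires $e$ to be open. Hence
\begin{equation}\label{eq:count}
A-1\le\sum_eY_e\le A-1+C^\circ.
\end{equation}
If we assign each hub's payment to its parent link, we see that the real payments differ from $\sum_eR_e$ by at most $|L|\,C$.

\emph{Part 1.} The isolated run copies the seller's prices until $e$ becomes spoiled, and uses price $0$ in later steps. For a non-adaptive seller it uses her fixed prices throughout. Once we fix the labels outside $e$ and the seller's own coins, this is a strategy on $L$ of the required class. Therefore
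\[
\E\sum_eR_e\le\lambda\,\E\Bigl[\tau M-\sum_eY_e\Bigr]+\rho\,\E M.
\]
By~\eqref{eq:count}, the bracket is at most $\tau(PA+1)-(A-1)\le2$. Also $\E M\le d\,\E A\le2d/\eta$. Now use~\eqref{eq:spoiled}.

\emph{Part 2.} The seller runs the given strategy separately in each link that starts from $a$, and charges nothing elsewhere. The isolated runs use the same strategies. Each started link has $\E Y_e\ge(1-\eta)\tau$, so~\eqref{eq:count} gives
\[
\E A-1+\E C^\circ\ge(1-\eta)^2\,\E A-\tau\,\E C.
\]
With~\eqref{eq:spoiled}, this yields $\E A\ge3/(8\eta)$. Since $d\ge6$, the number of links that start from $a$ is at least $dA/2-(A-1+C)\ge dA/3-C$. The revenue is thus at least $R\,(d/(8\eta)-d)-d|L|$, and $R\le|L|$.
\end{proof}

To apply this lemma we must tune $\tau$ precisely. The obvious method adds nodes whose influence is as small as the desired error, but the seller could charge such nodes almost without loss. We use finite differences instead. An edge is \emph{pivotal} if, given the other edges, the link is open exactly when that edge is.

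\begin{lemma}\label{lem:tuner}
Fix $\epsilon\in(0,1]$. For every small enough $\delta>0$ and every $\xi\in(0,1/2]$, there is a series-parallel link, the \emph{tuner}, with transmission in $[(1-\delta)\xi,\xi]$. It has $O(\delta^{-\epsilon}+\log(1/\xi))$ nodes, and each of its edges is pivotal with probability $\Omega(\xi\delta^\epsilon)$. For rational data it can be built in time polynomial in $1/\delta$ and the input length.
\end{lemma}
\begin{proof}
By placing a path of length $O(\log(1/\xi))$ in series, we may assume that $\xi\in(p_0/2,1/2]$. Let $r=\lceil3/\epsilon\rceil$. Choose a block that is closed with probability $\gamma=\Theta(\delta^{1/r})$, and a path with transmission $s=\Theta(\gamma^2)$. For $0\le j\le r$, a \emph{strand} of type $j$ is this path in series with $j$ such blocks.

Call $-\log(1-\tau)$ the \emph{weight} of a link with transmission $\tau$. Weights add in parallel, and a strand of type $j$ has weight $h_j=-\log(1-s(1-\gamma)^j)$. For $0\le i\le r$ and small $s$,
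\[
\Delta_i:=\sum_{j=0}^i(-1)^j\binom ijh_j=\sum_{k\ge1}\frac{s^k}{k}\bigl(1-(1-\gamma)^k\bigr)^i\in[s\gamma^i,\,2s\gamma^i].
\]
Put $J=\lceil2^{r+2}/\gamma\rceil$, so that $J\sum_jh_j=O(\gamma)$. Greedily choose nonnegative integers $k_0,\dots,k_r$ with
\[
0\le-\log(1-\xi)-J\sum_jh_j-\sum_ik_i\Delta_i<\Delta_r.
\]
Then $k_0=O(1/s)$, and $k_i\le\Delta_{i-1}/\Delta_i\le2/\gamma$ for $i\ge1$. For each $j$, take $J+(-1)^j\sum_{i\ge j}k_i\binom ij$ strands of type $j$. This number is nonnegative by the choice of $J$. Join all the strands in parallel.

The weight falls short of its target by at most $\Delta_r=O(\gamma^2\delta)\le\delta\xi$, and hence so does the transmission. The size is $O(\gamma^{-2}\log(1/\gamma))=O(\delta^{-\epsilon})$. An edge is pivotal for its strand with probability $\Omega(s\gamma)=\Omega(\delta^\epsilon)$, and all other strands are closed with probability at least $1/2$. The greedy choices only compare products of rational numbers.
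\end{proof}

\subsection{The adaptivity gap}

\begin{theorem}\label{thm:gap}
For every demand curve $p$ and every $\epsilon\in(0,1)$, there are arbitrarily large networks on which \ICM{} has $\OPT\ge n^{1/3-\epsilon}$ and $\NA\le n^\epsilon$.
\end{theorem}
\begin{proof}
Fix a prime $P\ge2/p_0$ and take a large prime $Q$, both as in Fact~\ref{fact:lps}. Put $\delta=(\log Q)^3/Q$. The link $L$ consists of a $4$-cycle $a,u,u',y$ followed by a tuner from $y$ to $z$. The cycle has transmission $\tau_0\ge p_0$ between $a$ and $y$. We give the tuner the target $\xi=(1-\delta)/(P\tau_0)$ and accuracy $\delta$. Then $\eta\in[\delta,2\delta]$ and $|L|=O(Q^\epsilon)$. Every edge of $L$ is pivotal with probability $\Omega(Q^{-\epsilon})$.

An adaptive seller starting from $a$ charges $u'$ the price $x_0$ if $y$ buys in step $1$, and charges nothing else. This has no loss and earns at least $p_0x_0p(x_0)$. Lemma~\ref{lem:amp} gives $\OPT=\Omega(Q/\log^3Q)$.

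Now take fixed prices $x_v$ on $L$, with either terminal as the seed. In a series-parallel link, all simple paths from the seed to the other terminal cross a given edge in the same direction. Every node $v$ other than the seed has an edge $e$ directed into it. If $e$ is pivotal and $U_e\in(p(x_v),p_0]$, the link is open but the other terminal does not buy. So $\loss=\Omega(Q^{-\epsilon}\max_vx_v)$, while the revenue is at most $|L|\max_vx_v$. Lemma~\ref{lem:amp}, with $\lambda=O(Q^{2\epsilon})$ and $\rho=0$, gives $\NA=O(Q^{2\epsilon})$. Since $Q^3/3\le n=O(Q^{3+\epsilon})$, the theorem follows.
\end{proof}

\subsection{Hardness of approximation}

We now replace the long side of the $4$-cycle by the maze. The maze has redundant nodes that can be charged safely, so we also replace $u'$ by a much larger pool of buyers. The pool cannot be attached directly to $y$, because the seller could then reach it backwards from $y$ and charge it without loss. We attach it through a tree in which the cascade reaches few nodes in either direction.

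Fix an integer $r\ge3$, and let $\psi$ have large length $m$. Take the maze from $a$ to $c$, together with a wire of length $D$, the \emph{timer}, from $a$ to a new node $o$. Let $\ell$ be least such that $p_0^{-\ell}$ is at least the number of nodes so far, and put
\[
\theta=p_0^\ell,\qquad K=\lfloor1/\theta\rfloor,\qquad g=K^r.
\]
Thus $K$ and $g$ are polynomial in $m$, and $r\ell\le m\le K$. Choose primes $P\in[g,2g]$ and $Q\in[gK,2gK]$ congruent to $1$ modulo $4$. We complete the link $L$ with the following parts.
\begin{itemize}
\item A single edge from $o$ to a new node $y$.
\item A tree rooted at $y$. The root has $g$ children, and each node at depths $1,\dots,r$ has $K$ children, so there are $g^2$ leaves. We call these nodes, including the leaves, \emph{branch nodes}. Each tree edge is then replaced by a \emph{segment}, a path of $\ell$ edges.
\item A \emph{stalk}, a path of $r\ell$ edges, from $c$ to each leaf.
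\item A tuner from $y$ to $z$, built with exponent $1$ and accuracy $1/g$. It has $O(g)$ nodes.
\end{itemize}
A \emph{route} is a path from $c$ along a stalk and up the tree to $y$. There are $g^2$ routes, and each is open with probability $\theta^{2r+1}$. The probability $\tau_1$ that some route is open can be computed by recursion on the tree. Put $\tau_0=1-(1-p_0)(1-\tau_1)$. The transmission from $a$ to $y$ lies between $\tau_0-e^{-\Omega(m)}$ and $\tau_0$. We give the tuner the target $(1-1/g)/(P\tau_0)=\Theta(1/g)$. Then $\eta\in[1/g,3/g]$ and $|L|=O(g^2K)$.

\begin{lemma}\label{lem:yes}
If $\psi$ is true, some strategy on $L$ from $a$ earns $\Omega(g^2)$, never charges $z$, and has loss $e^{-\Omega(m)}$.
\end{lemma}
\begin{proof}
Play the maze as in Lemma~\ref{lem:maze}, and keep the timer, $y$ and the tuner free. If $y$ buys in step $D+1$, quote price $1$ to the rest of the tree and $x_0$ to the interior nodes of the stalks. Otherwise keep these nodes free too. Whenever the maze strategy succeeds and $L$ is open, $z$ buys. With probability $p_0-o(1)$, $y$ buys in step $D+1$ and $c$ is late. In that case $c$ makes $g^2$ recommendations at price $x_0$.
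\end{proof}

\begin{lemma}\label{lem:no}
If $\psi$ is false, every strategy on $L$, from either terminal, earns at most $O(g^3K^2)\cdot\loss+O(gK^2)$.
\end{lemma}
\begin{proof}
From $z$, the cascade leaves the tuner with probability $O(1/g)$, so the revenue is $O(g+|L|/g)=O(gK)$. Assume from now on that the seed is $a$. The \emph{wave} consists of the buyers in the interior of a stalk whose parent is the neighbor nearer to $c$.

\emph{Buyers outside the wave.} Consider an active branch node other than $y$, and the part of its ancestry after the last visit to $y$ or $c$. This part either descends from $y$, or follows an open stalk and then moves in the tree while avoiding $y$. Since $K\theta\le1$, the expected number of open paths of the first kind is at most $(r+1)g$. The expected number of open stalks is $g^2\theta^r\le g$. From a leaf, at most $K^j$ paths go up $i$ segments and then down $j$, where $i,j\le r$, and each is open with probability at most $\theta^j$. So the expected number of active branch nodes is $O(g)$.

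Every buyer in the tree or the stalks that is outside the wave lies on a segment or stalk incident to an active branch node. This accounts for $O(gK^2)$ buyers in expectation. The maze, the timer and the tuner add $O(g)$. It remains to bound the revenue from the wave.

\emph{Each route matters.} Fix $1\le j<r\ell$, a set of at most $2g^2p_0^{j-1}$ routes, and one route in this set. We claim that the following event has probability $\Omega(1/(g^2K))$:
\begin{quote}
$(*)$ The chosen route is open after its $j$th edge, and no other route in the set is open from its $j$th edge on.
\end{quote}
The first requirement has probability at least $\theta^{2r+1}=\Omega(1/(g^2K))$. At most $rK$ segments hang off the chosen route below $y$, and they are all closed with probability at least $(1-\theta)^{rK}=\Omega(1)$. By a union bound, some route of the set through another child of $y$ is open from its $j$th edge on with probability at most $2g^2\theta^{2r+1}\le2/K\le1/2$. These three events involve disjoint sets of edges, which proves the claim. Taking $j=1$ and summing over all routes also gives $\tau_1=\Omega(1/K)$.

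\emph{If $c$ is not early.} Let $\nu$ be the probability that $c$ is inactive at time $D-m$. In that case no edge outside the maze and the timer has been used by then. So, with conditional probability $\Omega(1/(gK))$, the edge $oy$ is closed, some route is open and the tuner is open. The link is then open provided the maze is, but $z$ can buy only if $c$ is reached late through the maze. By Lemma~\ref{lem:maze},
\[\loss\ge\Omega(\nu/(gK))-e^{-\Omega(m)}.\]
This case contributes at most $\nu|L|=O(g^3K^2)\cdot\loss+o(1)$ to the revenue.

\emph{If $c$ is early.} Let $c$ buy at time $t_c\le D-m$, and fix $1\le j<r\ell$. Members of the wave at distance $j$ from $c$ buy in step $t_c+j<D$. Let $V_j$ be the set of stalk nodes that receive a recommendation in this step. No edge of the tree or the tuner has been used yet, and neither has $oy$.

The size of $V_j$ is at most the number of stalks whose first $j-1$ edges are open. This number is binomial with mean $g^2p_0^{j-1}=\Omega(g)$. By Chebyshev's inequality, $|V_j|$ exceeds twice this mean with probability $O(1/g)$. That event contributes $O(g)$ to the revenue from $V_j$.

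Condition on any other history before this step, and let $x_v$ be the price quoted to $v\in V_j$. Let $E_v$ be the event that all of the following hold:
\begin{itemize}
\item the edge from the recommender into $v$ has its label in $(p(x_v),p_0]$;
\item $(*)$ holds for the route through $v$, within the set of routes through $V_j$;
\item $oy$ is closed and the tuner is open.
\end{itemize}
The events $E_v$ are disjoint, and $E_v$ has conditional probability $\Omega(x_v/(g^3K))$. On $E_v$ the link is open. However, $y$ never buys, whatever the seller does later. Its ancestry would have to end with an open route through $V_j$, and the only such route is cut by the refusal of $v$. So these histories contribute $O(g^3K)\cdot\loss$ to the expectation of $\sum_{v\in V_j}x_v$. Summing over the fewer than $K$ values of $j$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix any demand curve $p$ with $p_0$ rational, and any $\epsilon>0$. In \ICM, it is PSPACE-hard to approximate $\OPT$ within a factor of $n^{1/6-\epsilon}$.
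\end{theorem}
\begin{proof}
The network $X[L]$ can be built in polynomial time, and it has $n=O(Q^3d|L|)=O(K^{6r+4})$ nodes. Since $\eta\ge1/g\ge(\log Q)^3/Q$, Lemma~\ref{lem:amp} applies. If $\psi$ is true, Lemma~\ref{lem:yes} gives $\OPT=\Omega(g^4)$. If $\psi$ is false, Lemma~\ref{lem:no} gives $\OPT=O(g^3K^2)$. The ratio is $\Omega(K^{r-2})$, which exceeds $n^{1/6-\epsilon}$ when $r$ is a large enough constant.
\end{proof}

\section{Conclusions}

The constant-factor guarantee for viral pricing depends on free offers being accepted with certainty. Under Independent Cascade, any fixed chance of refusal can make prices set in advance polynomially worse than adaptive ones, and it makes the optimal revenue PSPACE-hard to approximate within a polynomial factor. Over smooth threshold models as a whole, the best worst-case exponent is already achieved by one price that ignores the structure of the network.

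\section{Open Questions}

For Independent Cascade, we leave the exponent of the adaptivity gap between $1/3$ and $1/2$, and that of approximability between $1/6$ and $1/2$. Since $\OPT/\NA\le\sigma(0)/(x\sigma(x))$ for every $x$, a better bound on the steepness of percolation thresholds would improve both upper bounds. Our hardness results concern the optimum over all strategies, so it remains possible that $\NA$ can be approximated well on undirected graphs. Finally, the buyers in Theorem~\ref{thm:tight} do not have submodular threshold functions, and we do not know whether the hardness exponent $1/2$ holds for buyers who do.

\section{Appendix}
\subsection{Hardness of delaying a cascade}

We prove Lemma~\ref{lem:maze} by way of a one-player game. The player assigns the variables $z_1,\dots,z_k$ of a $3$-CNF formula $\varphi$ in order, and wins if $\varphi$ is satisfied. Some variables are \emph{risky}. Just before a risky variable is assigned, a coin with heads probability $p_0$ is tossed, and on tails the variable must be set to false. To show that this game is hard, we use the following form of the interactive proof for PSPACE.

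\begin{fact}[\cite{Shamir,Shen}]
For a quantified Boolean formula $\psi$ of length $m$, there is $u=\mathrm{poly}(m)$ such that over any prime field there is a protocol with at most $u$ rounds and the following properties. In each round the prover sends a univariate polynomial of degree at most $u$ and receives a field element, the \emph{challenge}. A polynomial-time test is applied to the final transcript.
\begin{enumerate}
\item If $\psi$ is true, the prover can pass whatever the challenges are.
\item If $\psi$ is false, each round has at most $u$ \emph{lucky} challenges, determined by the transcript so far, and every passing transcript contains a lucky challenge.
\end{enumerate}
\end{fact}

The lucky challenges are the points at which an incorrect polynomial agrees with the correct one.

\begin{lemma}\label{lem:game}
From $\psi$ one can construct in polynomial time a game whose optimal winning probability is $1-e^{-\Omega(m)}$ if $\psi$ is true, and at most $2^{-m}$ if $\psi$ is false.
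\end{lemma}
\begin{proof}
Let $j$ be least with $p_0^j\le1/(2u^2)$, and choose a prime $F=\mathrm{poly}(m)$ with $Fp_0^j\ge2m$. We encode $m$ consecutive runs of the protocol over $\mathbb F_F$. Each round begins with ordinary variables that spell the prover's polynomial. These are followed by $F$ groups of $j$ risky variables, one group for each field element. The challenge is the index of the first group that is entirely true. The formula $\varphi$ says that every round has such a group and that all $m$ transcripts pass. Its auxiliary variables are ordinary and come last.

If $\psi$ is true, the player follows the honest prover and sets risky variables to true whenever possible. She loses only if some round has no group with all heads, which has probability at most $um\,e^{-2m}$. If $\psi$ is false, a win requires that in each run the group of some lucky challenge comes up all heads. Given the earlier runs, this has probability at most $u^2p_0^j\le1/2$.
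\end{proof}

Next we use the textbook reduction to undirected Hamiltonian path.

\begin{fact}[\cite{Sipser}]\label{fact:ham}
From $\varphi$ one can construct in polynomial time an undirected graph $H$ with vertices $a=w_1,\dots,w_{k+1}=c$ and, for each $i\le k$, two marked edges $e_i^{\mathrm T},e_i^{\mathrm F}$ at $w_i$, such that the following hold.
\begin{enumerate}
\item Every Hamiltonian path from $a$ to $c$ visits the $w_i$ in order and leaves each $w_i$ with $i\le k$ by a marked edge. These edges spell a satisfying assignment.
\item Every assignment has a simple path from $a$ to $c$ whose marked edges spell it. The part up to $w_{i+1}$ depends only on $z_1,\dots,z_i$. The path is Hamiltonian if the assignment is satisfying.
\end{enumerate}
\end{fact}

In that reduction each variable has a directed diamond, which is crossed from left to right or from right to left, and each clause is a vertex visited by a detour. Vertices are then split into three to remove the directions. Our $w_i$ is the outgoing copy of the top of the $i$th diamond. For the second property, visit each clause at the first variable that satisfies it.

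\begin{proof}[Proof of Lemma~\ref{lem:maze}]
Apply Fact~\ref{fact:ham} to the formula of Lemma~\ref{lem:game}, and let $H$ have $h$ vertices. Put $\Lambda=2(h+m)$ and $D=(h-1)\Lambda-2$. Replace every edge of $H$ by a wire of length $\Lambda$. For each risky $z_i$, insert a single \emph{coin edge} between $w_i$ and the wire of $e_i^{\mathrm T}$. The result is the maze. With probability $1-e^{-\Omega(m)}$ all wires are open, and then the all-false assignment gives an open path from $a$ to $c$.

The ancestry of $c$ follows a simple path in $H$. If this path is Hamiltonian, the ancestry has length between $D+2$ and $(h-1)(\Lambda+1)\le2D$. Otherwise its length is at most $(h-2)(\Lambda+1)\le D-m$. This proves part 1.

Suppose that $\psi$ is true. The seller plays the game optimally and steers the cascade along the path of her assignment, quoting price $0$ on it and price $1$ elsewhere. At a risky $w_i$, she lets both marked directions advance for one step. This reveals whether the coin edge is open, which she treats as heads. She then stops the direction that she does not want. If she wins the game and all wires are open, $c$ is late. This proves part 2.

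For part 3, fix any strategy. Let $V(z_1,\dots,z_{i-1})$ be the optimal winning probability from this partial assignment, before any coin for $z_i$ is tossed. Call $w_i$ \emph{regular} if it becomes active and its ancestry visits $w_1,\dots,w_i$ in order, leaving each of the earlier ones by a marked edge. In that case let $V_i$ be the value of $V$ at the assignment spelled by these edges. Otherwise let $V_i=0$.

If $w_{i+1}$ is regular, then so is $w_i$, with the same first $i-1$ values. Condition on the history up to the activation of a regular $w_i$. For a risky $z_i$, the ancestry of $w_{i+1}$ can spell ``true'' only if the coin edge is still unused and is open. This has conditional probability at most $p_0$. By the definition of $V$, we get $\E V_{i+1}\le\E V_i$, for risky and ordinary variables alike. If $c$ is late, its ancestry is Hamiltonian in $H$, and so $V_{k+1}=1$. Hence $\Pr[c\text{ is late}]\le V_1\le2^{-m}$.
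\end{proof}

\end{document}
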